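\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Travel time differences on a part of the boundary]
{Travel time differences on a part of a non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic compact Riemannian manifold of dimension at
least three is determined, shadow zones included, by the differences of
distances from its interior points to an arbitrarily small open piece of
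its boundary. No convexity is assumed. The statement is false for
surfaces, and in every dimension it is false for some metrics.
We also prove that the region visible from the piece is determined
for all metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=(M,g)$ be a compact connected $C^\infty$ Riemannian manifold
with nonempty boundary, $M^\circ$ its interior, and $d$ its length metric.
Fix a nonempty open set $\Gamma\subset\pd M$.
To a point $x\in M$ we assign the function
\[
 D_x(y,z)=d(x,y)-d(x,z),\qquad y,z\in\Gamma ,
\]
and for $A\subset M$ we put $\D(A)=\{D_x:x\in A\}$.
The set $\D(M^\circ)$ is the \textit{partial travel time difference data}
of $M$. Its elements are not labelled by the points they come from.
This is what an array of receivers covering $\Gamma$ learns from first
arrivals of waves emitted at unknown places and unknown times.

We study the question whether these data determine $M$.
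The difficulty comes from shadows. If the boundary is not convex, it may
happen that every shortest path from $x$ to $\Gamma$ runs for a while
along $\pd M$. Such paths merge and branch, their initial directions form
a thin set, and different sources can produce the same function.
We show that in dimension three and higher the loss of information is
exceptional: for a generic metric, the diffracted paths
determine the whole shadow.

\subsection*{Previous results}
The case $\Gamma=\pd M$ is well understood. For known emission times,
that is, for the functions $d(x,\cdot)|_{\pd M}$, uniqueness
is due to Kurylev \cite{Kur}, see also \cite{KKL}.
Distance differences were introduced by Lassas and Saksala \cite{LS},
with receivers filling an open subset of a closed manifold; see also
\cite{I20}. For receivers on the entire boundary, uniqueness was proved
by de Hoop and Saksala \cite{HS} under a visibility condition
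and by Ivanov \cite{I21} in general.

The proofs for arbitrary boundaries \cite{KKL,I21} use the boundary point
nearest to the source, and this point need not belong to $\Gamma$.
Pavlechko and Saksala \cite{PS} solved the partial data problem
when the emission times are known and both manifolds being compared
have strictly convex boundary, so that there are no shadows.
To show that convexity is needed they use a planar horseshoe
from \cite{HILS}. Recovery from full waveforms of point sources, which
carry more information than first arrivals, is studied in \cite{ISTU}.
We know of no uniqueness theorem for partial travel time data
that allows shadows.

\subsection*{Statement of the results}
All manifolds being compared are compact, connected, $C^\infty$, and
of the same dimension $n$. We say that $M$ and $M'$ \textit{share}
$\Gamma$ if $\Gamma$ is identified with an open subset of $\pd M'$ by a
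diffeomorphism. It is not assumed to be an isometry.
Objects related to $M'$ are marked by a prime.

\begin{theorem}\label{t:generic}
Let $M$ be a compact connected manifold with nonempty boundary and
$\dim M\ge3$. In the space of Riemannian metrics on $M$ with the
$C^\infty$ topology there is a residual set of metrics $g$ with the
following property.

Let $\Gamma\subset\pd M$ be any nonempty open set and let $(M',g')$ be any
Riemannian manifold that shares $\Gamma$ with $(M,g)$ and satisfies
\begin{equation}\label{e:data}
 \D(M^\circ)=\D'(M'^\circ).
\end{equation}
Then there is a Riemannian isometry $M'\to M$ which is the identity
on $\Gamma$.
\end{theorem}

The residual set does not depend on $\Gamma$, and $g'$ is not required
to be generic.

The second theorem holds for all metrics. We call $x\in M^\circ$
\textit{visible} if, for some $z\in\Gamma$, the shortest path from $x$ to
$z$ is unique, meets $\pd M$ only at $z$, and is transversal to $\pd M$
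there. Let $V$ be the set of visible points.

\begin{theorem}\label{t:visible}
Let $n\ge2$ and let $M$ and $M'$ share $\Gamma$. Assume that
$\D(M)=\D'(M')$. Then $V$ and $V'$ are open, and for each $x\in V$
exactly one point $x'\in M'$ satisfies $D'_{x'}=D_x$.
The map $x\mapsto x'$ is a Riemannian isometry of $V$ onto $V'$.
\end{theorem}

The assumption of Theorem \ref{t:visible} follows from \eqref{e:data}
by taking closures. If the boundary is strictly convex then
$V=M^\circ$. Thus Theorem \ref{t:visible} contains the uniqueness
theorem of \cite{PS}. It also removes the knowledge of
emission times and the assumption on the second manifold:

\begin{corollary}\label{c:convex}
If $\pd M$ is strictly convex and \eqref{e:data} holds,
then $M$ and $M'$ are isometric.
\end{corollary}

Section \ref{s:prelim} contains notation and general facts.
In Section \ref{s:contact} we show that, generically, a shortest path
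switches between the boundary and the interior finitely many times.
The main step is Proposition \ref{p:thin} in Section \ref{s:thin}:
shortest paths whose initial directions lie on a quadric reach only a null
subset of the boundary. This is the only place where $n\ge3$ is essential.
In Section \ref{s:separation} we deduce that the data locate every
interior source. Theorem \ref{t:generic} is proved in
Section \ref{s:generic}. There we borrow from \cite{I20,I21} the method
of proving that the correspondence given by the data is Lipschitz and
computing its derivative almost everywhere. In our case the
correspondence is not known to be injective, and we have to rule out
collapsing and folding. Section \ref{s:visible}, which uses only
Section \ref{s:prelim}, proves Theorem \ref{t:visible} and
Corollary \ref{c:convex}.

\subsection*{Remarks on the assumptions}
Neither the dimension restriction nor genericity can be removed
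from Theorem \ref{t:generic}. This is seen from a variant of the
horseshoe of \cite{HILS,PS}.

Let $M\subset\R^2$ be a smooth topological disc containing a segment
$\sigma$ whose ends lie on $\pd M$, transversally, and which touches
$\pd M$ at exactly one other point $b$, where the curvature of $\pd M$ is
nonzero. The two halves of $\sigma$ cut off two regions
$\Omega_1,\Omega_2$ with cusps at $b$. Take
$\Gamma\subset\pd M\cap\Omega_2$. A path from $\Omega_1$ to $\Gamma$ meets
both halves of $\sigma$, hence
\[
 d(x,z)=d(x,b)+d(b,z),\qquad x\in\Omega_1,\ z\in\Gamma .
\]
The function $d(\cdot,b)$ is smooth on some disc inside $\Omega_1$
near $b$, where its level curves are involutes of $\pd M$.
Let $\omega\ne0$ be a 1-form supported in this disc and vanishing on
$\grad d(\cdot,b)$. Any $x\in M$ and $z\in\Gamma$ are joined by a
shortest path along which $\omega=0$. Therefore $g$ and $g+\omega^2$
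give the same distances on $M\times\Gamma$, although their areas differ.

The construction persists under small perturbations of $g$, with $\sigma$
replaced by the geodesic tangent to $\pd M$ at $b$. So for $n=2$
uniqueness fails for an open set of metrics. Multiplying by a flat torus
gives counterexamples in every dimension.

We do not know whether the residual set in Theorem \ref{t:generic}
can be chosen open for a fixed $\Gamma$, and we prove no stability estimate.

\section{Preliminaries and notation}\label{s:prelim}

We embed $M$ in a closed $n$-manifold $N$ and fix $\rho\in C^\infty(N)$
having $0$ as a regular value and such that $M=\{\rho\ge0\}$.
Let $\G$ be the space of $C^\infty$ metrics on $N$.
A property holds for \textit{generic} $g$ if it holds on a residual subset
of $\G$. Distances and shortest paths are always taken in $M$.

It is enough to prove Theorem \ref{t:generic} for restrictions to $M$ of
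generic metrics. Indeed, restriction is a continuous open surjection of
Polish spaces. The image of a dense $G_\delta$ under such a map has the
Baire property and is non-meager in every nonempty open set,
so it is residual.

\begin{notation}
We denote by $\pi\colon TN\to N$ the projection, by $S_x$ the unit sphere
of $T_xN$, by $F^t$ the geodesic flow on $TN$, and by $X$ its generator.
Functions on $N$ are also regarded as functions on $TN$. Thus $X^jf(v)$
is the $j$th derivative at $0$ of $t\mapsto f(\exp tv)$.
Paths are parametrized by arc length.
\end{notation}

A shortest path $\ga$ in $M$ is of class $C^{1,1}$. Its acceleration
vanishes in $M^\circ$ and is normal to $\pd M$ at almost every moment
when $\ga\in\pd M$, see \cite{AA,ABB,MaS}.
Since $(\rho\circ\ga)''=0$ almost everywhere on $\ga^{-1}(\pd M)$, this
means that
\begin{equation}\label{e:ode}
 \nabla_{\dot\ga}\dot\ga=\chi(t)\,a(\dot\ga)\quad\text{a.e.},\qquad
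 a(v):=-\frac{X^2\rho(v)}{|\grad\rho|^2+\rho^2}\,\grad\rho ,
\end{equation}
where $\chi$ is the indicator function of $\ga^{-1}(\pd M)$.
The term $\rho^2$ is inserted only to make $a$ smooth on all of $TN$.
In particular, a uniformly convergent sequence of shortest paths
converges in $C^1$.

\begin{lemma}\label{l:between}
Suppose that $x,y\in M$ are distinct, $D_x=D_y$, and $x$ lies on a
shortest path from $y$ to a point of $\Gamma$. Then all shortest paths
from $x$ to points of $\Gamma\setminus\{x\}$ have the same initial vector.
\end{lemma}

\begin{proof}
The equality $d(y,z)=d(y,x)+d(x,z)$ holds for one $z\in\Gamma$ and hence
for all. So a fixed shortest path from $y$ to $x$, followed by any
shortest path from $x$ to $z\in\Gamma$, is shortest. It has no corner at $x$.
\end{proof}

A map $f$ is \textit{strictly differentiable} at $x$ if, in coordinates,
$f(p)-f(q)=d_xf(p-q)+o(|p-q|)$ as $p,q\to x$.
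Let $x\in M^\circ$ and $z\in\pd M$. Near $x$ the function $d(\cdot,z)$ is
the minimum of the smooth functions $d(\cdot,w)+d(w,z)$, where $w$ ranges
over a small sphere centered at $x$. It follows that $d(\cdot,z)$ is
differentiable at $x$ if and only if all shortest paths from $x$ to $z$
have the same initial vector $v$. In this case it is strictly
differentiable at $x$, with gradient $-v$.

A subset of $S_x$ is called \textit{rich} if every polynomial of degree
at most 2 on $T_xN$ that vanishes on it vanishes on $S_x$.
Nonempty open subsets are rich. A rich set contains $n+1$ affinely
independent vectors.

\begin{lemma}\label{l:linear}
Let $E$ be an $n$-dimensional Euclidean space, $L\colon T_xN\to E$
a linear map, and $\eta\in E$. If $|Lv+\eta|=1$ for all $v$ in a rich set,
then either $L=0$, or $L$ is an isometry and $\eta=0$.
\end{lemma}

\begin{proof}
The identity $|Lv+\eta|^2=1$ holds on $S_x$. Comparing $v$ and $-v$ we get
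$\langle Lv,\eta\rangle=0$ and $|Lv|^2=1-|\eta|^2$.
If $L\ne0$ then $L$ is injective, hence onto, and so $\eta=0$.
\end{proof}

We use transversality in the following standard form.
A map defined on an open subset of a Fr\'echet manifold is
called smooth if all its iterated directional derivatives exist and are
jointly continuous.

\begin{lemma}\label{l:trans}
Let $Y$ be a finite-dimensional manifold, $\mathcal U\subset\G\times Y$ an
open set, and $\Psi\colon\mathcal U\to\R^m$ a smooth map whose differential
is onto at every zero. Then $0$ is a regular value of $\Psi(g,\cdot)$ for
generic $g$. In particular, if $m>\dim Y$ then $\Psi(g,\cdot)$ has no zeros
for generic $g$.
\end{lemma}

\begin{proof}
Each zero has a neighborhood $\G_0\times Y_0$, with $\G_0$ open and $Y_0$
compact, near which $d\Psi$ is onto already on $H\times TY$ for a
fixed finite-dimensional space $H$ of tensor fields. The metrics
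$g\in\G_0$ for which $\Psi(g,\cdot)$ has a critical zero in $Y_0$
form a closed subset of $\G_0$. It has no interior, by the parametric
transversality theorem applied in the affine spaces $g+H$.
Countably many such neighborhoods cover $\Psi^{-1}(0)$.
\end{proof}

\section{Contacts with the boundary}\label{s:contact}

The \textit{order} of a nonzero vector $v$ at a point of $\pd M$ is the
least $r$ such that $X^r\rho(v)\ne0$. It is at least 2 if $v$ is tangent
to $\pd M$.

\begin{lemma}\label{l:order}
For generic $g$, all orders are finite.
\end{lemma}

\begin{proof}
For $v\in TN$, $v\ne0$, put $\Psi(g,v)=(X^j\rho(v))_{j=0}^{2n}$.
Let $(g,v)$ be a zero of $\Psi$ and let $f_\ep$ be the flow of a vector
field $W$. Geodesics of $f_\ep^*g$ are $f_\ep$-preimages of those of $g$.
So the derivative of $\Psi(f_\ep^*g,df_\ep^{-1}v)$ at $\ep=0$ is
$-(X^j(W\rho)(v))_{j=0}^{2n}$. As $d\rho\ne0$ at $\pi v$, the germ of
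$W\rho$ at this point is arbitrary, and so is its jet along the geodesic.
Lemma \ref{l:trans} applies, with $2n+1$ equations in $2n$ variables.
\end{proof}

For analytic obstacles in $\R^n$ the next lemma is due to
Albrecht and Berg \cite{AB}.

\begin{lemma}\label{l:finite}
If all orders are finite, then for every shortest path $\ga$ the set
$\ga^{-1}(\pd M)$ is a finite union of segments and points.
\end{lemma}

\begin{proof}
By compactness and reversal of time, it suffices to show that every
parameter value has a right punctured neighborhood on which $u=\rho\circ\ga$ is
either positive or zero. Let this value be $0$. The only nontrivial
case is $u(0)=u'(0)=0$.

Let $r\ge2$ be the order of $v=\dot\ga(0)$. Then
$X^2\rho(F^tv)=ct^{r-2}+O(t^{r-1})$ with $c\ne0$.
Let $\delta(t)$ be the distance between $\dot\ga(t)$ and $F^tv$ in a chart
of $TN$. By \eqref{e:ode},
\[
 \delta(t)\le C\int_0^t\bigl(\delta(\tau)+|X^2\rho(\dot\ga(\tau))|\bigr)\,d\tau
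 \le C_1\int_0^t\bigl(\delta(\tau)+\tau^{r-2}\bigr)\,d\tau .
\]
Gronwall's inequality gives $\delta(t)=O(t^{r-1})$. Hence
$X^2\rho(\dot\ga(t))$ has the sign of $c$ on some interval $(0,\ep)$.

On a component of $\{u>0\}\cap(0,\ep)$ we have $u''=X^2\rho(\dot\ga)$,
and $u=u'=0$ at its left end. If $c<0$, there is no such component.
If $c>0$, then $u$ increases on the component, so its right end is $\ep$.
In both cases the claim follows.
\end{proof}

Thus a shortest path consists of finitely many geodesic arcs of $\pd M$
and of $N$, taken alternately. The arcs of the second kind may touch
$\pd M$ at isolated points. The beginning of a maximal boundary arc of
positive length is called a \textit{landing}, unless it is the initial
point of the path.

\section{Shortest paths with constrained initial directions}\label{s:thin}

The goal of this section is the following proposition. A subset of
$\pd M$ is \textit{null} if its $(n-1)$-dimensional measure is zero.

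\begin{proposition}\label{p:thin}
Let $n\ge3$. For generic $g$ the following holds. Let $A$ be either

\textup{(a)} a set consisting of one unit vector, or

\textup{(b)} the zero set in $S_x$, where $x\in M^\circ$, of a polynomial
of degree at most $2$ that does not vanish identically on $S_x$.

\noindent
Then the points of $\pd M$ that are ends of shortest paths with
initial vectors in $A$ form a null set.
\end{proposition}

Each boundary arc adds one parameter to a family of paths, namely its
length. We have to show that each landing takes one parameter away.
To do so we include the paths in smooth families, ignoring minimality.

Let $B^t$ be the local flow on $TN$ of the equation
$\nabla_{\dot\ga}\dot\ga=a(\dot\ga)$.
A \textit{seed} is either a pair $(x,P)$, where $x\in N$ and $P$ is a
polynomial of degree at most 2 on $T_xN$, or a vector $w\in TN$.
The seeds of each of these two kinds form a finite-dimensional manifold.
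A \textit{type} is a sequence $(r_1,\dots,r_k)$ of integers $r_i\ge2$,
where $k\ge0$.

Given a seed and a type, consider the parameters
\[
 u=(u_0,t_1,s_1,\dots,t_k,s_k,t),\qquad t_i,s_i,t\in\R .
\]
For a seed $(x,P)$, the entry $u_0$ is a vector $v_0\in T_xN$.
For a seed $w$, it is a number $s_0$, and we put $v_0=B^{s_0}w$.
Whenever the flows are defined, let
\[
 w_i=F^{t_i}v_{i-1},\qquad v_i=B^{s_i}w_i,\qquad e(u)=\pi F^tv_k .
\]
The \textit{base} of $u$ is the compact subset of $N$ formed by $\pi v_0$
and the projections of all arcs of the flow $B$ used here.
Let $K(u)$ be the list of numbers
\[
 \rho(w_i),\quad X^{r_i-1}\rho(w_i),\qquad i=1,\dots,k,
\]
to which we add $|v_0|^2-1$ and $P(v_0)$ if the seed is $(x,P)$.

We say that $u$ is a \textit{chain} if $K(u)=0$ and $d_uK$ is onto.
The chains with a given seed and type form a manifold $C$. Its dimension
is $n-1$ for seeds of the first kind and $2$ for those of the second.
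As $K$ does not involve $t$, we have $C=C_0\times\R$ where
$C_0=C\cap\{t=0\}$.
A chain is \textit{critical} if it is a zero and a critical point of the
function $\rho\circ e|_C$. Equivalently, $\rho(e(u))=0$ and
$d_u(K,\rho\circ e)$ is not onto.
A point is \textit{exceptional} for a seed if it equals $e(u)$ for a
critical chain $u$ with this seed, of any type, and does not belong to the base of $u$.

\begin{lemma}\label{l:exceptional}
For generic $g$, every seed has at most countably many exceptional points.
\end{lemma}

\begin{proof}
We may fix the type and the kind of the seed. Let $m$ be greater than the
dimension of the manifold of seeds. Consider the tuples
$(g,\xi,u^1,\dots,u^m)$, where $\xi$ is a seed and $u^j$ are parameters
for it, such that each $d_{u^j}K$ is onto and the points $e(u^j)$ are
distinct and lie outside all the $m$ bases. On this open set define
\[
 \Psi=\bigl(K(u^j),\,\rho(e(u^j))\bigr)_{j=1}^m .
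\]

Let us check that $d\Psi$ is onto at a zero of $\Psi$. Fix $j$. Let
$f_\ep$ be the flow of a vector field which is transversal to $\pd M$ at
$e(u^j)$ and whose support misses the bases and the other points $e(u^i)$.
Replace $g$ by $f_\ep^*g$, keeping $\xi$ and the parameters.
The $B$-arcs do not change, and the geodesic arcs are replaced by their
$f_\ep$-preimages. So all vectors $v_i,w_i$ and all the values of $K$
stay the same, while $e(u^j)$ moves across $\pd M$ with nonzero speed and
the other endpoints stay fixed. These variations, together with
variations of $u^1,\dots,u^m$, span the target of $d\Psi$.

By Lemma \ref{l:trans}, $0$ is a regular value of $\Psi(g,\cdot)$ for
generic $g$. For such $g$, no tuple as above consists of $m$ critical
chains. Otherwise the derivative with respect to $u^1,\dots,u^m$ would
have corank $m$, and there are fewer than $m$ remaining variables.

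Now fix $\xi$. A chain whose endpoint is outside its base has a
neighborhood in $C$ in which every endpoint is outside every base.
The critical chains from this neighborhood have fewer than $m$ different
endpoints. Countably many such neighborhoods suffice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}]
Let $g$ satisfy the conclusions of Lemmas \ref{l:order} and
\ref{l:exceptional}. We say that a shortest path \textit{issues} from a
seed $w$ if its initial vector is $w$. It issues from a seed $(x,P)$ with
$x\in M^\circ$ if its initial vector is a regular zero of $P|_{S_x}$.

It suffices to prove that the boundary ends of shortest paths issuing
from one seed form a null set. This is clear in case (a). In case (b),
differentiate the polynomial repeatedly along a basis of infinitesimal
rotations of $T_xN$. This gives countably many polynomials of degree at
most 2. By analyticity, each point of $A$ is a regular zero on $S_x$ of
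one of them or of the original polynomial.

We use induction on the number $k$ of landings, for all seeds
simultaneously. By Lemma \ref{l:finite}, a shortest path with $k$ landings
issuing from a seed $\xi$ is described by a parameter $u$ with
$t_i,s_i>0$ for $1\le i\le k$ and $t\ge0$. The vectors $w_i$ are its
velocities at the landings. Let $r_i$ be the order of $w_i$; then $K(u)=0$.
For $i\le k$ let $u^{(i)}$ be the parameter of type $(r_1,\dots,r_{i-1})$
describing the part of the path up to $\pi w_i$, and let $u^{(k+1)}=u$.
Note that $u^{(1)}$ is a chain.

Suppose that $i\le k$ and $u^{(i)}$ is a non-critical chain. Let
$G=\rho\circ e$ on the corresponding manifold $C$. At the point $u^{(i)}$
we have
\[
 dG\ne0,\qquad \pd_tG=0,\qquad \pd_t\bigl(\pd_t^{\,r_i-1}G\bigr)\ne0 .
\]
Hence $(G,\pd_t^{\,r_i-1}G)$ is a submersion there. These are the two
functions added to $K$ at the next step, so $u^{(i+1)}$ is a chain.
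Thus one of the following cases occurs.

\textit{Case 1: $u^{(i)}$ is a critical chain for some $i\le k$.}
A shortest path has no self-intersections, so $\pi w_i$ is exceptional.
All shortest paths from a fixed point that pass through another given
point and continue beyond it have the same velocity there; otherwise one
could make a shortest path with a corner. Hence $w_i$ belongs to a
countable set depending only on $\xi$. The rest of our path issues from
the seed $w_i$ and has fewer than $k$ landings. By the induction
hypothesis, the ends obtained in this case form a null set.

\textit{Case 2: $u$ is a chain.} This is always so if $k=0$.
If $t=0$, the end belongs to $e(C_0)$. If $t>0$ and $u$ is critical, the
end is exceptional. Otherwise it belongs to the $e$-image of the set of
regular zeros of $\rho\circ e|_C$. Since $n\ge3$, we have $\dim C\le n-1$.
So the ends are covered by countably many points and smooth images of
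manifolds of dimension at most $n-2$.
\end{proof}

\section{Separation of sources}\label{s:separation}

Fix a countable dense set $Z\subset\pd M$ and put $m=2n+2$.
The next lemma is proved by conformal perturbations and a count of
parameters, in the spirit of the bound on the number of minimizers in
generic families due to Bernard and Contreras \cite{BC}.

\begin{lemma}\label{l:coincidence}
For generic $g$, there do not exist points $x,y\in M$ and
$z_1,\dots,z_m\in Z$, and shortest paths $\alpha_j$ from $x$ to $z_j$ and
$\beta_j$ from $y$ to $z_j$, such that

\textup{(1)} the number $c=d(x,z_j)-d(y,z_j)$ does not depend on $j$;

\textup{(2)} each $\alpha_j$ contains a point of $M^\circ$ that lies on
none of the other $2m-1$ paths.
\end{lemma}

\begin{proof}
Choose a countable family of smooth functions $h\ge0$ such that the sets
$\{h>0\}$ form a base of the topology of $M^\circ$. Condition (2) implies
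that, for some $h_1,\dots,h_m$ from this family and some integer $l>0$,
\begin{equation}\label{e:bumps}
 \int_{\alpha_j}h_j\ge\frac1l,\qquad
 \int_{\alpha_j}h_i=0\quad(i\ne j),\qquad
 \int_{\beta_j}h_i=0\quad(\text{all }i,j).
\end{equation}
Fix $z_j$, $h_j$ and $l$. Let $\mathcal B$ be the set of metrics admitting
$x,y,\alpha_j,\beta_j$ that satisfy (1) and \eqref{e:bumps}.
It is closed by the Arzel\`a--Ascoli theorem. It remains to prove that
it has no interior.

Take $g\in\G$, with distance $d$. For $\lambda\in\R^m$ so small that
$|\sum\lambda_jh_j|\le\frac12$, let $g_\lambda=(1+\sum\lambda_jh_j)^2g$
and let $d_\lambda$ be its distance. Suppose that $g_\lambda$ and $g_\mu$
belong to $\mathcal B$. Denote the corresponding objects by
$x,y,c,\alpha_j,\beta_j$ for $\lambda$, and by the same letters with a
tilde for $\mu$. Let $\lambda_j\le\mu_j$. Measuring $\tilde\alpha_j$ in
$g_\lambda$ and $\beta_j$ in $g_\mu$, we obtain from \eqref{e:bumps} that
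\begin{align*}
 d_\lambda(x,z_j)&\le d_\mu(\tilde x,z_j)-\frac{\mu_j-\lambda_j}{2l}
   +2d(x,\tilde x),\\
 d_\mu(\tilde y,z_j)&\le d_\lambda(y,z_j)+2d(y,\tilde y).
\end{align*}
Add these inequalities, and exchange the roles if $\lambda_j>\mu_j$.
The result is
\[
 |\lambda_j-\mu_j|\le
 2l\bigl(|c-\tilde c|+2d(x,\tilde x)+2d(y,\tilde y)\bigr).
\]
So $\{\lambda:g_\lambda\in\mathcal B\}$ is a Lipschitz image of a subset of
$M\times M\times\R$. Since $m>2n+1$, it has measure zero. Hence $g$ is
not an interior point of $\mathcal B$.
\end{proof}

For $x\in M^\circ$ let $Z_x$ be the set of points of $Z\cap\Gamma$ joined
to $x$ by only one shortest path. Let $\Xi_x\subset S_x$ be the set of
initial vectors of these paths.

\begin{proposition}\label{p:separation}
Let $n\ge3$. For generic $g$, every nonempty open $\Gamma\subset\pd M$,
and every $x\in M^\circ$,

\textup{(1)} $D_y\ne D_x$ for all $y\in M\setminus\{x\}$;

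\textup{(2)} the set $\Xi_x$ is rich.
\end{proposition}

\begin{proof}
We first describe a way to choose points $z_1,\dots,z_m\in Z$ in a given
nonempty open set $\Gamma_0\subset\Gamma$, together with one or two
arbitrary shortest paths from $x$ to each of them. Suppose that this is
done for indices less than $j$. The boundary points reached from $x$ by
shortest paths having the initial vector of an already chosen path form a
closed set. It is null by Proposition \ref{p:thin}(a). Take $z_j$ outside it.
Then a shortest path from $x$ to $z_j$ meets the earlier paths only at $x$.
Indeed, otherwise we could reach $z_j$ by a shortest path that follows an
earlier one up to the meeting point.

(1) Suppose that $D_y=D_x$ and $y\ne x$. Choose $z_j$ and paths $\alpha_j$
as above, and any shortest paths $\beta_j$ from $y$ to $z_j$.
By Lemma \ref{l:between} and Proposition \ref{p:thin}(a), no $\beta_j$
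contains $x$. So the points of $\alpha_j\setminus\{x\}$ close to $x$ lie on no
other path. This contradicts Lemma \ref{l:coincidence}.

(2) We claim that $Z_x$ is dense in $\Gamma$. Suppose that it misses
$\Gamma_0$. Choose $z_j$ as above, with two different shortest paths to
each. One of the two contains a point of $M^\circ$ not lying on the other.
For otherwise they would have the same initial vector and the same
function $\chi$ in \eqref{e:ode}, and hence coincide.
Call this path $\alpha_j$ and the other one $\beta_j$. We get a
contradiction with Lemma \ref{l:coincidence} for $y=x$.

Let $P$ be a polynomial of degree at most 2 vanishing on $\Xi_x$.
Passing to limits, we see that every point of $\Gamma$ is the end of a
shortest path from $x$ whose initial vector is a zero of $P$.
By Proposition \ref{p:thin}(b), $P$ vanishes on $S_x$.
\end{proof}

\section{The comparison map and proof of Theorem \ref{t:generic}}
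\label{s:generic}

We need one more generic property. It is an infinitesimal form of the
fact that generic metrics have no local isometries, cf.\ \cite{Su}.
Let $s$ denote the scalar curvature.

\begin{lemma}\label{l:jets}
For generic $g$, if $x\in N$ and $v,w\in T_xN$ satisfy
$X^ks(v)=X^ks(w)$ for all $k$, then $v=w$.
\end{lemma}

\begin{proof}
The triples $(x,v,w)$ with $v\ne w$ form a manifold of dimension $3n$.
Let $\Psi$ have the $3n+1$ components $X^ks(v)-X^ks(w)$,
$k=1,3,\dots,6n+1$. Consider the variation $e^{2\ep f}g$, where $f$ is a
homogeneous polynomial of degree $k+2$ in normal coordinates near $x$.
The variation of $s$ is $-2(n-1)\Delta f-2sf$. Its Taylor expansion starts
with a homogeneous polynomial $Q$ of degree $k$, which can be prescribed
arbitrarily. The variation of $\exp tv$ is $O(t^{k+3})$.
So the components of $\Psi$ with index less than $k$ have zero variation,
and the one with index $k$ has variation $k!\,(Q(v)-Q(w))$.
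This is nonzero if $Q=\ell^k$ with $\ell$ linear and $\ell(v)\ne\ell(w)$.
Hence $d\Psi$ is onto, and Lemma \ref{l:trans} applies.
\end{proof}

For the rest of this section, $g$ satisfies the conclusions of
Proposition \ref{p:separation} and Lemma \ref{l:jets}, and $M'$ is as in
Theorem \ref{t:generic}. By \eqref{e:data} and
Proposition \ref{p:separation}(1), the relation $D_{\phi(p)}=D'_p$ defines
a surjective map
\[
 \phi\colon M'^\circ\to M^\circ .
\]
It is continuous: if $p_k\to p$, then every limit point $y\in M$ of
$\phi(p_k)$ satisfies $D_y=D_{\phi(p)}$ and hence equals $\phi(p)$.
There is a function $c$ on $M'^\circ$ such that
\begin{equation}\label{e:phi}
 d'(p,z)=d(\phi(p),z)+c(p),\qquad p\in M'^\circ,\ z\in\Gamma .
\end{equation}
Let $U_0$ be the set of points near which $\phi$ is constant, and $U_1$
the set of points near which it is a smooth local isometry.

\begin{lemma}\label{l:dichotomy}
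The maps $\phi$ and $c$ are locally Lipschitz, $U_0\cup U_1$ has full
measure in $M'^\circ$, and $dc=0$ almost everywhere in $U_1$.
\end{lemma}

\begin{proof}
Let $p\in M'^\circ$ and $x=\phi(p)$. Choose $z_0,\dots,z_n\in Z_x$ such
that the corresponding vectors of $\Xi_x$ are affinely independent. Put
\[
 \Phi=\bigl(d(\cdot,z_i)-d(\cdot,z_0)\bigr)_{i=1}^n ,\qquad
 \Phi'=\bigl(d'(\cdot,z_i)-d'(\cdot,z_0)\bigr)_{i=1}^n .
\]
The map $\Phi$ is strictly differentiable at $x$ with invertible
derivative. So it is a bi-Lipschitz chart near $x$, and its inverse is
strictly differentiable at $\Phi(x)$. Near $p$ we have
$\phi=\Phi^{-1}\circ\Phi'$. Hence $\phi$ and $c$ are locally Lipschitz.

Call $p$ \textit{good} if all functions $d'(\cdot,z)$, $z\in Z\cap\Gamma$,
are differentiable at $p$. Almost all points are good.
At a good point $\Phi'$ is strictly differentiable, and therefore so are
$\phi$ and $c$. Differentiating \eqref{e:phi} for $z\in Z_x$ we obtain
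\[
 |(d_p\phi)^*v-\grad c(p)|=1\qquad\text{for all }v\in\Xi_x .
\]
By Lemma \ref{l:linear}, either $d_p\phi=0$, or $d_p\phi$ is an isometry
and $d_pc=0$. By strict differentiability, the same alternative holds at
all good points near $p$.

In the first case $p\in U_0$. In the second case $\phi$ is a bi-Lipschitz
homeomorphism between neighborhoods of $p$ and $x$, and both it and its
inverse have isometric differentials almost everywhere. So it preserves
distances near $p$, and $p\in U_1$ by the Myers--Steenrod theorem \cite{MS}.
\end{proof}

In particular $\phi$ does not increase lengths. Since $M'$ is the
completion of the length metric of $M'^\circ$, the map $\phi$ extends to a
1-Lipschitz surjection $M'\to M$. We denote the extension by the same letter.

\begin{lemma}\label{l:immersion}
The set $U_1$ has full measure. The map $\phi$ is of class $C^1$ on $M'$,
up to the boundary, and its differential is a linear isometry at every point.
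\end{lemma}

\begin{proof}
Over $U_1$ we have $(X^ks)\circ d\phi=X'^ks'$ for all $k$. Let
$p_j\in U_1$ converge to $p\in M'$. Every limit point of the sequence
$d_{p_j}\phi$ is a linear isometry $A\colon T_pM'\to T_{\phi(p)}N$ such
that $(X^ks)\circ A=X'^ks'$ for all $k$. By Lemma \ref{l:jets} there is at
most one such $A$. Hence $d\phi|_{U_1}$ extends continuously to the
closure $\overline U_1$ of $U_1$ in $M'$.

Let $p\in\overline U_1\cap M'^\circ$. Choose coordinates near $p$ and
$\phi(p)$ in which $A$ is the identity matrix. Almost everywhere in a
small ball $B$ around $p$, the matrix $d\phi$ is either zero or close to
the identity. Thus $|d\phi|^n\le C\det d\phi$ a.e.\ in $B$.
By Reshetnyak's theorem \cite{Re}, a nonconstant continuous
$W^{1,n}_{\rm loc}$ map of a domain in $\R^n$ to $\R^n$ satisfying such an
inequality has discrete preimages of points. Our map is nonconstant
because $B$ meets $U_1$. Therefore $B\cap U_0=\emptyset$, and so
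$B\subset\overline U_1$.

We have shown that $\overline U_1\cap M'^\circ$ is open and closed in
$M'^\circ$. It is nonempty, for otherwise $d\phi=0$ a.e.\ and $\phi$ is
constant. Hence $\overline U_1=M'$ and $U_0=\emptyset$.
A Lipschitz map whose differential coincides almost everywhere with a
continuous one is $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
By Lemmas \ref{l:dichotomy} and \ref{l:immersion}, the function $c$ is
constant. Then \eqref{e:phi} holds for all $p\in M'$. Taking the minimum over
$p$ shows that $c=0$. Hence $\phi(z)=z$ for $z\in\Gamma$, and $\phi$ sends
shortest paths ending at $z$ to shortest paths, preserving the parameter.

Suppose that $\phi(p)=\phi(q)=x\in M^\circ$. Take $z\in Z_x$ and shortest
paths $\ga_1,\ga_2$ from $p,q$ to $z$. Both are mapped to the unique
shortest path from $x$ to $z$. By Lemma \ref{l:immersion}, $\phi$ is
locally injective on $M'$, including its boundary. So the set
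$\{t:\ga_1(t)=\ga_2(t)\}$ is open and closed. It contains the final
moment, hence $p=q$.

Thus $\phi$ is a bijective local isometry between the interiors. Hence it
is a distance preserving bijection between the completions $M'$ and $M$.
It commutes with the exponential maps at interior points,
and therefore it is smooth up to the boundary.
\end{proof}

\section{Visible points and proof of Theorem \ref{t:visible}}\label{s:visible}

In this section $n\ge2$ and the metrics are arbitrary.

\begin{lemma}\label{l:arrival}
Let $x\in M$ and let $d(x,\cdot)|_\Gamma$ be differentiable at $z\in\Gamma$,
with differential $\nu$. Then all shortest paths from $x$ to $z$ have the
same final vector $w$, and $\langle w,\cdot\rangle=\nu$ on $T_z\Gamma$.
\end{lemma}

\begin{proof}
Note that $x\ne z$. Move a shortest path by the flow of a vector field $W$
that is tangent to $\pd M$ and vanishes near $x$. By \eqref{e:ode}, the first
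variation of length is $\langle w,W(z)\rangle$. The length bounds the
distance from above for both signs of the parameter, so
$\langle w,W(z)\rangle=\nu(W(z))$. A unit vector that does not point
inward is determined by its tangential part.
\end{proof}

We call a pair $(x,z)\in M^\circ\times\Gamma$ \textit{regular} if the
shortest path from $x$ to $z$ is as in the definition of a visible point
and its ends are not conjugate. Since shortest paths converge in $C^1$,
the inverse function theorem shows that regular pairs form an open set
on which $d$ is smooth. For a regular pair, the initial vector of the path is a
local diffeomorphism from $\Gamma$ to $S_x$ as a function of $z$.
Equivalently, the mixed second derivative of $d$ has rank $n-1$. Hence
\[
 \nu(x,z):=d_z\bigl(d(x,\cdot)|_\Gamma\bigr)\in T^*\Gamma
\]
is a submersion on the set of regular pairs.

\begin{lemma}\label{l:regular}
Every visible point belongs to a regular pair. In particular, $V$ is open.
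\end{lemma}

\begin{proof}
Let $z$ be as in the definition of visibility of $x$, and let $v$ be the
initial vector of the path. The \textit{exit map}, which sends a vector of
$S_x$ to the first boundary point of its geodesic, is smooth on a
neighborhood of $v$. All shortest paths from $x$ to points $y\in\Gamma$
near $z$ are geodesics that start in this neighborhood and end at their
exit points. By the theorems of Sard and Rademacher, we can choose $y$ to
be a regular value of the exit map and a differentiability point of
$d(x,\cdot)|_\Gamma$. By Lemma \ref{l:arrival}, the pair $(x,y)$ is regular.
\end{proof}

Now let $M'$ be as in Theorem \ref{t:visible}. We extend it to a closed
Riemannian manifold $N'$. The next lemma shows that a source in the shadow
cannot imitate a visible one.

\begin{lemma}\label{l:imitate}
Let $(x,z)$ be a regular pair in $M$. Then exactly one point $x'\in M'$
satisfies $D'_{x'}=D_x$. The shortest path from $z$ to $x'$ is unique,
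is transversal to $\pd M'$ at $z$, and does not meet $\pd M'$ between its ends.
\end{lemma}

\begin{proof}
Let $O\times W$ be a neighborhood of $(x,z)$ consisting of regular pairs.
The set $\Sigma=\nu(O\times W)$ is open in $T^*\Gamma$. For $p\in O$ we
write $p'$ for any point of $M'$ with $D'_{p'}=D_p$. The function
$d'(p',\cdot)$ is smooth on $W$ and has differential $\nu(p,y)$ at $y$.
In particular $p'\notin W$. The $g'$-norms of covectors from $\Sigma$ are
at most 1, and hence less than 1 because $\Sigma$ is open.

For $\nu\in\Sigma$ let $\sigma_\nu$ be the unit speed geodesic of $N'$ that
enters $M'$ with $\langle\dot\sigma_\nu(0),\cdot\rangle=-\nu$ on $T\Gamma$.
It is transversal to $\Gamma$, so $(\nu,t)\mapsto\dot\sigma_\nu(t)$ is a
local diffeomorphism from $\Sigma\times\R$ to the unit tangent bundle of
$N'$. By Lemma \ref{l:arrival}, a shortest path from $y\in W$ to $p'$
follows $\sigma_{\nu(p,y)}$ until it ends or returns to $\pd M'$.
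It can continue after the return only if the return is tangential.

The unit vectors tangent to $\pd M'$ have codimension 2 in the unit
tangent bundle. So $\sigma_\nu$ is nowhere tangent to $\pd M'$ for almost
every $\nu$. By Fubini's theorem there is a dense set $O_0\subset O$ such
that, for $p\in O_0$ and almost all $y\in W$,
\begin{equation}\label{e:straight}
 \sigma_{\nu(p,y)}\big|_{[0,\,d'(p',y)]}
 \text{ is a shortest path in $M'$ from $y$ to $p'$.}
\end{equation}
This property is closed with respect to $(p,p',y)$. In particular, for
$p\in O_0$ it holds for all $y\in W$.

Let $\sigma=\sigma_{\nu(x,z)}$ and let $\tau\in(0,\infty]$ be the time of its
first return to $\pd M'$. If $\tau=\infty$, take any sequence
$p_k\in O_0$ converging to $x$. If $\tau<\infty$, the open set of pairs
$(\nu,t)$ with $\sigma_\nu(t)\notin M'$ has $(\nu(x,z),\tau)$ in its closure.
Then we choose $p_k\in O_0$, $y_k\in W$ and $t_k$, converging to $x$, $z$
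and $\tau$, such that $\sigma_{\nu(p_k,y_k)}(t_k)\notin M'$.
By \eqref{e:straight}, $d'(p_k',y_k)<t_k$.
In both cases let $q$ be a limit point of the sequence $p'_k$. Then
$D'_q=D_x$, the pair $(p,p')=(x,q)$ satisfies \eqref{e:straight} for all
$y\in W$, and $d'(q,z)\le\tau$. So the shortest path from $z$ to $q$
has the required properties.

Suppose that $D'_{x'}=D_x$ and $x'\ne q$. If $d'(x',z)\ge d'(q,z)$,
then $q$ lies on a shortest path from $x'$ to $z$. If $d'(x',z)<d'(q,z)$,
then $x'$ lies on $\sigma$ between $z$ and $q$. In the latter case $(x,x')$
satisfies \eqref{e:straight} for all $y$ near $z$, since $d'(x',z)<\tau$.
Apply Lemma \ref{l:between} to whichever of $q$ and $x'$ is nearer to $z$.
We find that all $y$ near $z$ are reached from this point along one and
the same geodesic of $N'$, which stays in $M'$ up to $y$ and leaves $M'$
there. This is possible for only one $y$, a contradiction.
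\end{proof}

\begin{proof}[Proof of Theorem \ref{t:visible}]
Lemmas \ref{l:regular} and \ref{l:imitate} define a map
$\psi\colon V\to M'$ with $D'_{\psi(x)}=D_x$. It is continuous because
$M'$ is compact and the point $x'$ is unique. It is injective by
Lemma \ref{l:imitate} applied to $M'=M$. By invariance of domain,
$\psi(V)\subset M'^\circ$.

Let $(x,z)$ be a regular pair. By Lemma \ref{l:imitate}, for $y$ near $z$
the shortest path from $y$ to $\psi(x)$ is the arc of $\sigma_{\nu(x,y)}$
of length $d'(\psi(x),y)$. Its direction at $\psi(x)$ depends smoothly on
$y$ and provides a right inverse of the exit map. Hence $(\psi(x),z)$ is a
regular pair in $M'$. Exchanging $M$ and $M'$ we see that $\psi$ is a
homeomorphism of $V$ onto $V'$.

For suitable $z_0,\dots,z_n$ near $z$, the functions
$d'(\cdot,z_i)-d'(\cdot,z_0)$ are smooth coordinates near $\psi(x)$.
Their compositions with $\psi$ are the functions
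$d(\cdot,z_i)-d(\cdot,z_0)$, which are smooth near $x$. So $\psi$ is
smooth, and so is $\psi^{-1}$. The function
$d(\cdot,y)-d'(\psi(\cdot),y)$ does not depend on $y\in\Gamma$.
Differentiate it at $x$ for $y$ near $z$. The corresponding initial
vectors at $\psi(x)$ fill an open subset of the unit sphere, so
Lemma \ref{l:linear} applies to $(d_x\psi)^*\ne0$.
Thus $d_x\psi$ is an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:convex}]
A geodesic coming from the interior cannot be tangent to a strictly convex
boundary. So a shortest path from $x\in M^\circ$ to $z\in\Gamma$ meets
$\pd M$ only at $z$, and transversally. By Lemma \ref{l:arrival} it is
unique for almost every $z$. Thus $V=M^\circ$. By \eqref{e:data} and
Theorem \ref{t:visible}, $\psi$ is an isometry of $M^\circ$ onto
$M'^\circ$. It extends to the completions.
\end{proof}

\end{document}
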